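\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Tower}{\mathcal{T}}
\newcommand{\ons}{Ozsv\'ath and Szab\'o}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\br}{br}

\title[On the Floer homology of dual knots]{On the Floer homology of knots dual to L-space surgeries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Rasmussen determined the rank of the knot Floer homology of the core of an integral L-space surgery on a knot in the three-sphere. We give a short proof of their theorem from exact triangles and genus detection. It uses no large surgery or mapping cone formula, no satellite or bordered computation, and no structure theorem for L-space knots.
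\end{abstract}

\maketitle

\section{Introduction}

How large is the knot Floer homology of the core of a lens space surgery? Hedden \cite{Hedden} and, independently, Rasmussen \cite{RasLHS} showed that its rank is as small as possible, except at one slope, where it is larger by two. Our aim is to prove this by counting ranks, without determining the Floer complex of any knot.

\subsection{Background on the theorem}

Let $K\subset S^3$ be a knot and let $n>0$ be an integer. We write $S^3_n$ for the result of $n$-surgery on $K$, and $K_n\subset S^3_n$ for the \emph{dual knot}, the core of the surgery torus. In each of Berge's lens space surgeries \cite{Berge}, the knot Floer homology of $K_n$ has rank $n$. Baker, Grigsby and Hedden \cite{BGH} proposed to show that Berge's list is complete by first finding this rank for an arbitrary lens space surgery, and then classifying the knots which attain it. Theorem \ref{thm:main} below is the first of these steps.

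The proofs we know of all pass through a general formula for the effect of surgery. Hedden identifies the Floer homology of the dual knot with the top group of a twisted Whitehead double of $K$. He evaluates this group using his formula for doubles \cite{Doubling}, the large surgery formula, and the structure theorem of \ons\ for knots with L-space surgeries \cite{Lens}. Rasmussen starts from the dual knot. He analyzes the mapping cone formula for rationally null-homologous knots \cite{Rational}, with the help of a version of the same structure theorem and Ni's genus theorem \cite{Ni}.

The ranks can also be found by inserting the structure theorem into the dual knot surgery formula of Eftekhary \cite{Eftekhary} or of Hedden and Levine \cite{HL}; see also the work of Rasmussen and Rasmussen on L-space intervals \cite{RR}. In the language of immersed curves \cite{HRW1,HRW2} they become intersection numbers. That count is brief, but it presupposes bordered Floer homology, its description by curves, the pairing theorem, and the shape of the curve of an L-space knot.

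\subsection{Statement of results -- The role of breadth}\label{sec:statement}

As in \cite{Hedden}, Floer homology has coefficients in $\F=\Z/2\Z$, and the rank of a group is its dimension over $\F$. A rational homology sphere $Y$ has $\rk\HFa(Y,\spinc)\ge1$ for all $\spinc\in\SpinC(Y)$, and it is an \emph{L-space} if equality always holds. Lens spaces are examples.

For a knot $J\subset Y$, knot Floer homology splits as
$$\HFKa(Y,J)=\bigoplus_{\spinc\in\SpinC(Y)}\HFKa(Y,J,\spinc).$$
It also has a rational Alexander grading $A$, scaled so that the meridian of $J$ corresponds to a shift by one. The following facts come with the construction; see \cite{Rational} or \cite[Section 3]{RasLHS}, where the grading is scaled to be integral.

\begin{itemize}
\item[(a)] Alexander gradings occurring in the same summand differ by an integer. If $[J]$ generates $H_1(Y;\Z)$, then gradings occurring in distinct summands do not differ by an integer.
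\item[(b)] There is a spectral sequence from $\HFKa(Y,J,\spinc)$ to $\HFa(Y,\spinc)$. In particular, if $Y$ is an L-space then every summand has odd rank.
\end{itemize}

Here is the theorem, in the general form given in Section 2 of \cite{Hedden}.

\begin{theorem}[Hedden, Rasmussen]\label{thm:main}
Let $K\subset S^3$ have Seifert genus $g$, and let $p$ be a positive integer for which $S^3_p$ is an L-space. Then
\begin{enumerate}
\item $p\ge 2g-1$;
\item $\rk\HFKa(S^3_p,K_p)=p$ if $p\ge 2g$;
\item $\rk\HFKa(S^3_p,K_p)=p+2$ if $p=2g-1$.
\end{enumerate}
\end{theorem}

Define the \emph{breadth} $\br(J)$ to be the difference between the largest and smallest Alexander gradings in which $\HFKa(Y,J)$ is non-zero. Our only use of chain complexes is in the proof of the following criterion.

\begin{prop}\label{prop:narrow}
If $J$ is a knot in an L-space $Y$ and $\br(J)<2$, then $\rk\HFKa(Y,J)=|H_1(Y;\Z)|$.
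\end{prop}

\begin{remark}
Several of the ideas below are borrowed. The role of breadth two, and its translation into a condition on the genus by Ni's theorem, are Rasmussen's. For knots with an integral homology sphere surgery, Proposition \ref{prop:narrow} is contained in his results \cite[Theorem 1 and Section 4]{RasLHS}. Playing the horizontal and vertical differentials against each other goes back to \cite{Lens}. Part (1) was first proved, in monopole Floer homology, by Kronheimer, Mrowka, \ons\ \cite[Corollary 8.5]{KMOS}, and our argument for it is a variant of theirs and of \cite[Proposition 2.1]{RasGT}. The triangle relating consecutive dual knots is a familiar tool in instanton theory; see for instance \cite{LY}. Our contribution is the observation that this triangle reduces part (3) to part (2) at the next slope, so that no part of the theorem needs a surgery formula or a structure theorem.
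\end{remark}

\medskip
\noindent{\bf Outline:} Section \ref{sec:main} deduces Theorem \ref{thm:main} from Proposition \ref{prop:narrow}. Section \ref{sec:narrow} proves the proposition from the definition of the knot Floer complex.

\section{Proof of Main Theorem}\label{sec:main}

\subsection{Outline}

The breadth of $K_p$ is $1+(2g-1)/p$. For $p\ge2g$ this is less than two, and Proposition \ref{prop:narrow} applies. For $p=2g-1$ it is an integer, so the two extreme gradings lie in one $\SpinC$ structure and the rank is at least $p+2$. Comparison with $K_{p+1}$ shows that it is at most $p+2$. Smaller slopes are excluded by a similar coincidence: the two extreme $\SpinC$ structures on the zero-surgery are congruent modulo $2g-2$.

The results we quote along the way concern arbitrary knots, and none of them has an L-space hypothesis. The deepest is genus detection, which the earlier proofs also use in one form or another.

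\subsection{Proof of parts (2) and (3)}

We begin with Ni's theorem \cite[Theorem 1.1]{Ni}, in the form recorded in \cite[Theorem 4.3]{RasLHS}; compare \cite[Theorem 2.2]{NW}.

\begin{theorem}[Ni]\label{thm:ni}
Let $J$ be a knot in a rational homology sphere $Y$ whose class generates $H_1(Y;\Z)\cong\Z/n\Z$. Let $g(J)$ be the least genus of a properly embedded oriented surface in the exterior of $J$ whose boundary is a single essential curve. Then $\br(J)=1+(2g(J)-1)/n$.
\end{theorem}

A meridian $\mu$ of $K$ meets an integral surgery slope once, so in $S^3_n$ it is isotopic to $K_n$. Hence $K_n$ generates $H_1(S^3_n;\Z)$. Since $K_n$ and $K$ have the same exterior,
\begin{equation}\label{eq:breadth}
\br(K_n)=1+\frac{2g-1}{n}.
\end{equation}

Next we recall the surgery exact triangle of \cite{Properties}. We need its sutured version \cite[Section 4]{GW}, \cite[Section 5.1]{Lipshitz}, for the exterior of a knot $J$ with two meridional sutures. Gradings are ignored, and there is no condition on linking numbers.

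\begin{theorem}\label{thm:triangle}
For every knot $J\subset S^3-K$ and every $n>0$ there is an exact triangle
$$\HFKa(S^3,J)\to\HFKa(S^3_n,J)\to\HFKa(S^3_{n+1},J)\to\HFKa(S^3,J).$$
\end{theorem}

\begin{cor}\label{cor:step}
Let $n>0$.
\begin{itemize}
\item[(i)] If $S^3_n$ is an L-space, then so is $S^3_{n+1}$.
\item[(ii)] $\rk\HFKa(S^3_n,K_n)\le\rk\HFKa(S^3_{n+1},K_{n+1})+1$.
\end{itemize}
\end{cor}

\begin{proof}
If $J$ is unknotted in $S^3$ then $\HFKa(S^3,J)\cong\F$, so the ranks of the other two groups in the triangle differ by at most one. Taking $J=\mu$ gives (ii). If $J$ bounds a disk disjoint from $K$, the two groups are $\HFa(S^3_n)$ and $\HFa(S^3_{n+1})$. When the first has rank $n$, the second therefore has rank at most $n+1$, which gives (i).
\end{proof}

\begin{proof}[Proof of part (2)]
If $p\ge2g$, then $\br(K_p)<2$ by \eqref{eq:breadth}. Proposition \ref{prop:narrow} gives $\rk\HFKa(S^3_p,K_p)=p$.
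\end{proof}

\begin{proof}[Proof of part (3)]
Let $p=2g-1$. By Corollary \ref{cor:step}(i), $S^3_{p+1}$ is an L-space. Since $p+1=2g$, part (2) gives $\rk\HFKa(S^3_{p+1},K_{p+1})=p+1$. By Corollary \ref{cor:step}(ii),
$$\rk\HFKa(S^3_p,K_p)\le p+2.$$
On the other hand, $\br(K_p)=2$ by \eqref{eq:breadth}. By fact (a) of Section \ref{sec:statement}, the largest and smallest Alexander gradings occur in the same summand $\HFKa(S^3_p,K_p,\spinc)$, which therefore has rank at least two. By fact (b), all $p$ summands have odd rank. The total rank is thus at least $3+(p-1)=p+2$.
\end{proof}

\subsection{Proof of part (1)}

Recall that $HF^+$ is an $\F[U]$-module in which each element is killed by a power of $U$. For an L-space, $HF^+$ is isomorphic in each $\SpinC$ structure to
$$\Tower=\F[U,U^{-1}]/U\F[U];$$
see \cite[Section 2]{Lens}. The action of $U$ on $\Tower$ is surjective, with kernel of rank one.

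Let $S^3_0$ be the zero-surgery on $K$. Write $HF^+(S^3_0,j)$ for its Floer homology in the $\SpinC$ structure whose first Chern class evaluates to $2j$ on a capped-off Seifert surface.

\begin{theorem}[\ons]\label{thm:zero}
Let $K\subset S^3$ be any knot, of genus $g$.
\begin{itemize}
\item[(i)] For all integers $n>0$ and $i$, there is a $\SpinC$ structure $\mathfrak t$ on $S^3_n$ and an exact sequence of $\F[U]$-modules
$$HF^+(S^3)\longrightarrow\bigoplus_{j\equiv i\ (\mathrm{mod}\ n)}HF^+(S^3_0,j)\longrightarrow HF^+(S^3_n,\mathfrak t).$$
\item[(ii)] If $j\ne0$, then $HF^+(S^3_0,j)$ has finite rank.
\item[(iii)] If $g\ge2$, then $HF^+(S^3_0,j)\neq0$ for $j=\pm(g-1)$.
\end{itemize}
\end{theorem}

Item (i) is the integer surgery triangle \cite[Theorem 9.19]{Properties}; see also \cite[Section 7]{AbsGrad}. Item (ii) is part of \cite[Theorem 5.2]{Properties}. Item (iii) is genus detection \cite[Theorem 1.2]{Genus}, transferred to $S^3_0$ by \cite[Corollary 4.5]{Knots} and conjugation symmetry.

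\begin{proof}[Proof of part (1)]
Suppose that $0<p\le2g-2$. Then $g\ge2$, and $S^3_{2g-2}$ is an L-space by Corollary \ref{cor:step}(i). Take $n=2g-2$ and $i=g-1$ in Theorem \ref{thm:zero}(i). We obtain an exact sequence
$$\Tower\longrightarrow N\longrightarrow\Tower,\qquad N=\bigoplus_{k\ \mathrm{odd}}HF^+(S^3_0,k(g-1)).$$
By Theorem \ref{thm:zero}(ii), each summand of $N$ is killed by a power of $U$. As $U$ is surjective on $\Tower$, the first map is zero. Hence $N$ embeds in $\Tower$, and the kernel of $U$ on $N$ has rank at most one. But the summands with $k=1$ and $k=-1$ are both non-zero by Theorem \ref{thm:zero}(iii), and each contains a non-zero element of that kernel. This is a contradiction.
\end{proof}

\section{Knots of breadth less than two}\label{sec:narrow}

\subsection{Knot Floer homology background}

Fix a doubly-pointed Heegaard diagram, with basepoints $w$ and $z$, for a knot $J$ in a rational homology sphere $Y$. Given $\spinc\in\SpinC(Y)$, let $C$ be the $\F$-vector space spanned by the generators $\mathbf x$ with $\spinc_w(\mathbf x)=\spinc$. For $i,j\ge0$, let $\partial_{ij}\colon C\to C$ count the holomorphic disks of Maslov index one with multiplicity $i$ at $w$ and $j$ at $z$. These maps are the components of the differential of $CFK^\infty$. We use three parts of its construction \cite{Knots,Rational}.

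\begin{itemize}
\item[(C1)] The map $\partial_{ij}$ changes the Alexander grading by $i-j$.
\item[(C2)] With $U,V$ formal variables, $\bigl(\sum_{i,j}U^iV^j\partial_{ij}\bigr)^2=0$.
\item[(C3)] The homology of $(C,\partial_{00})$ is $\HFKa(Y,J,\spinc)$. Forgetting $z$ gives $(C,\sum_j\partial_{0j})=\CFa(Y,\spinc)$. Forgetting $w$ gives $(C,\sum_i\partial_{i0})=\CFa(Y,\spinc')$, where $\spinc'$ is the $\SpinC$ structure which $z$ assigns to the same generators.
\end{itemize}

\subsection{Proof of Proposition \ref{prop:narrow}}

\begin{proof}
Fix $\spinc$ and put $H=\HFKa(Y,J,\spinc)$. We must show that $\rk H=1$. The Alexander gradings occurring in $H$ differ by integers, and $\br(J)<2$. Thus $H=H_-\oplus H_+$, where $H_-$ and $H_+$ lie in gradings $a$ and $a+1$ for some $a$. Either may be zero.

The coefficients of $U$ and $V$ in (C2) show that $\partial_{10}$ and $\partial_{01}$ commute with $\partial_{00}$. They therefore induce maps on $H$, which we call $h$ and $v$ respectively. By (C1), $h$ sends $H_-$ into $H_+$ and vanishes on $H_+$, while $v$ sends $H_+$ into $H_-$ and vanishes on $H_-$. Consequently
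$$h^2=v^2=0\qquad\text{and}\qquad\rk(h+v)=\rk h+\rk v.$$
The coefficient of $UV$ in (C2) reads
$$\partial_{10}\partial_{01}+\partial_{01}\partial_{10}+\partial_{00}\partial_{11}+\partial_{11}\partial_{00}=0,$$
so $hv+vh=0$. It follows that $(h+v)^2=0$. The image of $h+v$ thus lies in its kernel, and
\begin{equation}\label{eq:half}
2\rk h+2\rk v\le\rk H.
\end{equation}

Now filter $(C,\sum_j\partial_{0j})$ by the Alexander grading. The spectral sequence has first page $(H,v)$. Its $k$th differential shifts the grading by $k$, and so vanishes for $k\ge2$. By (C3), the homology of $(H,v)$ has the rank of $\HFa(Y,\spinc)$, which is one. The same reasoning, with the opposite filtration on $(C,\sum_i\partial_{i0})$, applies to $(H,h)$. Hence
$$2\rk h=2\rk v=\rk H-1.$$
Substituting in \eqref{eq:half} gives $\rk H\le2$. Since $\rk H=2\rk v+1$ is odd, it equals one.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

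\end{document}
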